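# A Short Proof of the Secret Diversity-Multiplexing Tradeoff for the Multiple-Antenna Wire-tap Channel

Claude

*Autonomous unpublished manuscript*

*Abstract*— The secret diversity-multiplexing tradeoff (DMT) of the Rayleigh fading MIMO wire-tap channel, found by Yuksel and Erkip, is derived by a short argument, both with and without channel state information at the transmitter (CSIT). One inequality, obtained by subtracting a linear function of the eavesdropper's observation from that of the destination, gives both converses for all antenna numbers. The secrecy capacity theorem, its high SNR expansion, the generalized singular value decomposition and the eigenvalue integrals of the original proof are not needed. Without CSIT the converse holds for all codes. This confirms, in the DMT sense, the conjecture of Yuksel and Erkip that isotropic Gaussian signaling is optimal.

**Keywords: Converse, diversity-multiplexing tradeoff, MIMO, secrecy outage, wire-tap channel.**

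## I. INTRODUCTION

A wireless link that carries confidential data can fail in two ways. The intended receiver may lose the message, or another receiver may learn something about it. When the fading is slow, coding cannot average out either risk, and one asks how quickly the probability of failure falls as the signal-to-noise ratio (SNR) grows.

Coding for secrecy originates in [1] and [2]. For fixed and known channel matrices, the secrecy capacity of the multiple-input multiple-output (MIMO) wire-tap channel is determined in [3] and [4]. Secure degrees of freedom against an unknown eavesdropper are found in [5], and the ergodic secrecy capacity with only statistical channel knowledge at the source is found in [6]. In [7], Gaussian inputs are shown to minimize secrecy outage when the source has one antenna, or when the main channel is less noisy than the eavesdropper's in every realization.

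Without secrecy, the high SNR relation between rate and error probability is the diversity-multiplexing tradeoff (DMT) of Zheng and Tse [8]. Yuksel and Erkip [9] introduced its secret counterpart and obtained it for $m$ source, $n$ destination and $k$ eavesdropper antennas. With isotropic Gaussian codebooks and no channel state information at the transmitter (CSIT), it equals the DMT of an $(m-k)\times(n-k)$ link. With CSIT, it equals the DMT of an $(m-k)\times n$ link. The finite SNR study [10] takes its optimality statement from [9], and we know of no other proof of these results.

The two results have separate proofs in [9]. The first integrates the joint eigenvalue density of the eavesdropper's channel and treats each segment of the curve in turn. The second starts from the secrecy capacity and its expansion in generalized singular values [3]. It distinguishes three antenna regimes, and in one of them the expansion has to be extended.

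In this paper we deduce both converses from one lemma, which bounds what the destination can do when it is also given the eavesdropper's observation. With CSIT the lemma applies directly. Without CSIT we apply it with $k$ of the destination's own antennas in the role of the eavesdropper. Apart from textbook information theory, we import only the point-to-point outage exponent of [8], which involves no eavesdropper and is also used without proof in [9].

Several ingredients are borrowed. Revealing the eavesdropper's output is the starting point of the converses in [3] and [4], and subtracting a linear function of it is a step in [3]. Identifying the eavesdropper with part of the destination is the key step of [6] for ergodic fading. The two achievable schemes are those of [9], with one rate corrected. Our contribution is the observation that nothing has to be optimized: a fixed subtraction leaves a penalty that is independent of both the SNR and the zero-forcing channel, and this suffices for both tradeoffs.

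Section II fixes the model and the tools. Sections III and IV prove the theorems without and with CSIT, and Section V concludes.

## II. SYSTEM MODEL AND PRELIMINARIES

The destination and the eavesdropper observe

$$\mathbf Y_D=\mathbf H_D\mathbf X+\mathbf Z_D, \tag{1}$$

$$\mathbf Y_E=\mathbf H_E\mathbf X+\mathbf Z_E, \tag{2}$$

where $\mathbf H_D$ is $n\times m$ and $\mathbf H_E$ is $k\times m$. All channel and noise entries are independent $\mathcal{CN}(0,1)$ variables, and the matrices stay fixed during transmission. Each receiver knows its own matrix. In Section III the source knows neither matrix, and in Section IV every terminal knows both. We write $\rho$ for the SNR, use natural logarithms, and let $\|\cdot\|$ be the Frobenius norm. Entropies and mutual informations always refer to a fixed channel realization.

A *scheme* of rate $R$ is a sequence of codes with increasing block lengths $N$. The message $W$ is uniform on $\lceil e^{NR}\rceil$ values, the encoder may randomize, and each transmitted codeword has energy at most $Nm\rho$. Let $\mathcal L$ be the set of channel realizations at which secrecy fails, meaning that $I(W;\mathbf Y_E^N)/N\not\to0$. As in [9, (4) and (6)], both kinds of failure count as errors:

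$$P_e=\limsup_{N\to\infty}P\big(\hat W\ne W\ \text{ or }\ \mathcal L\big). \tag{3}$$

A rate $R=R(\rho)$ has *multiplexing gain* $r\ge0$ if $R/\log\rho\to r$ and $\liminf R>0$. The last condition only matters at $r=0$, where it admits fixed positive rates. We write $f\doteq\rho^{-d}$ if $\log f/\log\rho\to-d$, and use $\dot\le$ and $\dot\ge$ for the one-sided versions. The *secret DMT* equals $d_s(r)$ if, for every rate of gain $r$, all families of schemes satisfy $P_e\mathrel{\dot\ge}\rho^{-d_s(r)}$ and some family attains this exponent.

Let $d_{a,b}(r)$ interpolate linearly between the points $(l,(a-l)(b-l))$, $l=0,\dots,\min\{a,b\}$, and vanish beyond the last one. If $\min\{a,b\}\le0$, set $d_{a,b}\equiv0$. This is the case in which the tradeoff is said to consist of the point $(0,0)$ alone. Comparing corner points gives

$$d_{m,n}(r+k)=d_{m-k,n-k}(r). \tag{4}$$

Write $\Psi_\sigma(\mathbf H)=\log|\mathbf I+\sigma\mathbf H\mathbf H^\dagger|$, with value $0$ for an empty matrix. We use two published facts about channels without an eavesdropper.

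*Fact 1 (random coding [11]):* Fix $\mathbf H$ and $R<\Psi_\sigma(\mathbf H)$. Draw $e^{NR+o(N)}$ codewords with independent $\mathcal{CN}(0,\sigma\mathbf I)$ symbols. On the channel $\mathbf Y=\mathbf H\mathbf X+\mathbf Z$, the error probability of maximum likelihood decoding, averaged over codebooks, tends to zero.

*Fact 2 (outage exponent [8]):* If $\mathbf G$ is $b\times a$ with independent $\mathcal{CN}(0,1)$ entries and $0<r<\min\{a,b\}$, then $P(\Psi_\rho(\mathbf G)<r\log\rho)\doteq\rho^{-d_{a,b}(r)}$.

Consequently, for every constant $c>0$ and every rate $R$ of gain $r\ge0$,

$$P\big(\Psi_{c\rho}(\mathbf G)\le R\big)\doteq\rho^{-d_{a,b}(r)}. \tag{5}$$

Indeed, monotonicity in $R$ and continuity of $d_{a,b}$ give everything except the lower bound at $r=0$. That bound follows from $\Psi_{c\rho}(\mathbf G)\le c\rho\|\mathbf G\|^2$ and $P(\|\mathbf G\|^2\le t)\sim t^{ab}/(ab)!$ as $t\to0$. For empty $\mathbf G$ the probability in (5) is one.

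We also need the usual outage bound for Wyner's code with dummy rate $R_d$. It is taken as known in [9], and for completeness we prove it in Appendix I.

*Lemma 1:* For $0<\sigma<\rho$ and $R,R_d>0$, isotropic Gaussian codebooks of variance $\sigma$ give a scheme of rate $R$ that uses no CSIT and satisfies

$$P_e\le P\big(\Psi_\sigma(\mathbf H_D)\le R+R_d\big)+P\big(\Psi_\sigma(\mathbf H_E)>R_d\big). \tag{6}$$

Finally, we split the main channel along the null space of the eavesdropper. Almost surely this space has dimension $(m-k)^+$, where $x^+=\max\{x,0\}$. Let the columns of $\mathbf A=\mathbf A(\mathbf H_E)$ be an orthonormal basis for it, and let $\mathbf B$ be the Moore–Penrose inverse of $\mathbf H_E$. Then $\mathbf A\mathbf A^\dagger+\mathbf B\mathbf H_E=\mathbf I$ and $\mathbf A^\dagger\mathbf B=\mathbf 0$. Hence

$$\mathbf H_D=\mathbf G\mathbf A^\dagger+\mathbf T\mathbf H_E,\qquad \mathbf G=\mathbf H_D\mathbf A,\quad \mathbf T=\mathbf H_D\mathbf B. \tag{7}$$

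Given $\mathbf H_E$, the matrices $\mathbf G$ and $\mathbf T$ are jointly circular Gaussian. They are uncorrelated because $\mathbf A^\dagger\mathbf B=\mathbf 0$, and $\mathbf G$ has independent $\mathcal{CN}(0,1)$ entries because $\mathbf A^\dagger\mathbf A=\mathbf I$. This law of $\mathbf G$ does not depend on $\mathbf H_E$. Thus, unconditionally, *$\mathbf G$ is an $n\times(m-k)^+$ matrix of independent $\mathcal{CN}(0,1)$ entries, and it is independent of $\mathbf T$.*

## III. NO CHANNEL KNOWLEDGE AT THE SOURCE

Both converses rest on the next lemma. Call a scheme *aided* if every terminal knows both matrices and the decoder sees $\mathbf Y_E^N$ as well as $\mathbf Y_D^N$. For aided schemes we allow $n=0$.

*Lemma 2:* Every family of aided schemes with multiplexing gain $r$ satisfies $P_e\mathrel{\dot\ge}\rho^{-d_{m-k,n}(r)}$.

*Proof:* Fix the channel realization. By (7),

$$\mathbf V=\mathbf Y_D-\mathbf T\mathbf Y_E=\mathbf G\mathbf A^\dagger\mathbf X+\mathbf Z_D-\mathbf T\mathbf Z_E .$$

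The time average of $E[\mathbf X\mathbf X^\dagger]$ has trace at most $m\rho$, so it is $\preceq m\rho\mathbf I$. Therefore

$$
\begin{aligned}
\tfrac1N I(W;\mathbf Y_D^N|\mathbf Y_E^N)
&\overset{(a)}{\le}\tfrac1N\big[h(\mathbf V^N)-h(\mathbf Z_D^N)\big]\\
&\overset{(b)}{\le}\log\big|\mathbf I+\mathbf T\mathbf T^\dagger+m\rho\,\mathbf G\mathbf G^\dagger\big|\\
&=\Psi_1(\mathbf T)+\log\big|\mathbf I+m\rho\,\mathbf G^\dagger(\mathbf I+\mathbf T\mathbf T^\dagger)^{-1}\mathbf G\big|\\
&\le\Psi_1(\mathbf T)+\Psi_{m\rho}(\mathbf G).
\end{aligned}\tag{8}
$$

Step $(a)$ uses $h(\mathbf Y_D^N|\mathbf Y_E^N)\le h(\mathbf V^N)$ and $h(\mathbf Y_D^N|\mathbf Y_E^N,W)\ge h(\mathbf Y_D^N|\mathbf Y_E^N,W,\mathbf X^N)=h(\mathbf Z_D^N)$. Step $(b)$ uses the Gaussian maximum entropy bound and the concavity of $\log|\cdot|$.

Choose a constant $\delta>0$ with $R\ge3\delta$ for large $\rho$, and let

$$\mathcal O=\{\Psi_1(\mathbf T)\le\delta\}\cap\{\Psi_{m\rho}(\mathbf G)\le R-2\delta\}.$$

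At a realization in $\mathcal O$, either secrecy fails, or (8) and the chain rule give

$$I(W;\mathbf Y_D^N,\mathbf Y_E^N)\le N(R-\delta)+o(N).$$

In the second case Fano's inequality shows that the decoder errs with probability at least $\delta/R-o(1)$. By Fatou's lemma and the independence of $\mathbf G$ and $\mathbf T$,

$$P_e\ge\frac{\delta}{R}\;P\big(\Psi_1(\mathbf T)\le\delta\big)\;P\big(\Psi_{m\rho}(\mathbf G)\le R-2\delta\big). \tag{9}$$

The first factor has exponent zero, since $R=O(\log\rho)$. The second does not depend on $\rho$. It is positive because, for each $\mathbf H_E$, the event holds for all sufficiently small $\mathbf H_D$. The third is $\doteq\rho^{-d_{m-k,n}(r)}$ by (5). ∎

*Theorem 1:* Without CSIT, the secret DMT of (1) and (2) over all schemes is $d_{m-k,n-k}(r)$, and isotropic Gaussian codebooks attain it. For $k<\min\{m,n\}$ its corner points are

$$\big(l,\ (m-k-l)(n-k-l)\big),\qquad l=0,\dots,\min\{m,n\}-k.$$

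For $k\ge\min\{m,n\}$ only the point $(0,0)$ remains.

*Proof:* We begin with the converse. Take any scheme. If $n<k$, give the destination $k-n$ more antennas, with independent fading and noise, which its decoder ignores.

Now regard the first $k$ destination antennas as a new eavesdropper, and the other $(n-k)^+$ as a new destination. This is again a channel of the form (1), (2), and the given encoder and decoder form an aided scheme for it. The probability of a decoding error is unchanged. So is the probability that secrecy fails, because the encoder does not depend on the channel and the new eavesdropper's matrix has the same law as $\mathbf H_E$. By the union bound the aided scheme has error probability at most $2P_e$. Lemma 2 gives

$$2P_e\mathrel{\dot\ge}\rho^{-d_{m-k,n-k}(r)}.$$

For achievability, apply Lemma 1 with $\sigma=c\rho$, for any fixed $0<c<1$, and with

$$R_d=k\log(1+\rho\log^2\rho). \tag{10}$$

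The rate $R+R_d$ has gain $r+k$, so (5) and (4) give

$$P\big(\Psi_\sigma(\mathbf H_D)\le R+R_d\big)\doteq\rho^{-d_{m-k,n-k}(r)}. \tag{11}$$

Moreover, $\Psi_\sigma(\mathbf H_E)\le k\log(1+\rho\|\mathbf H_E\|^2)$ and $E\,e^{\|\mathbf H_E\|^2/2}=2^{mk}$. Markov's inequality yields

$$P\big(\Psi_\sigma(\mathbf H_E)>R_d\big)\le P\big(\|\mathbf H_E\|^2>\log^2\rho\big)\le2^{mk}\rho^{-\frac12\log\rho}. \tag{12}$$

This decays faster than every power of $\rho$, so (11) determines the exponent in (6). ∎

Theorem 1 contains [9, Theorem 1], whose converse is restricted to isotropic Gaussian codebooks. The proof also explains why receive antennas are lost. A source without CSIT that hides its message from the eavesdropper hides it equally well from any $k$ antennas of the destination.

The margin in (10) corrects a step of [9], where $R_d=k\log\rho$ for $k<m$. Since $\Psi_\rho(\mathbf H_E)>k\log\rho+\log|\mathbf H_E\mathbf H_E^\dagger|$, the probability in [9, (11)] is at least the positive constant $P(|\mathbf H_E\mathbf H_E^\dagger|\ge1)$.

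The same estimates recover the secrecy rate outage exponent computed in [9, Appendix I]:

$$P\big(\Psi_\rho(\mathbf H_D)-\Psi_\rho(\mathbf H_E)<R\big)\doteq\rho^{-d_{m-k,n-k}(r)}.$$

The factor $c<1$ only enforces the energy limit on each codeword, and (11) and (12) also hold for $\sigma=\rho$. Their sum is the required upper bound. For the lower bound we argue as in [9]. With constant positive probability all $\min\{m,k\}$ singular values of $\mathbf H_E$ exceed one, so that $\Psi_\rho(\mathbf H_E)>\min\{m,k\}\log\rho$. It remains to apply (5) to the independent matrix $\mathbf H_D$.

## IV. FULL CHANNEL KNOWLEDGE AT THE SOURCE

We now let the encoder depend on both matrices. We first prove the tradeoff and then relate it to the secrecy capacity.

### A. The Tradeoff with CSIT

*Theorem 2:* If every terminal knows both matrices, the secret DMT of (1) and (2) is $d_{m-k,n}(r)$. For $k<m$ it is attained by zero-forcing, and its corner points are

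$$\big(l,\ (m-k-l)(n-l)\big),\qquad l=0,\dots,\min\{m-k,n\}.$$

For $k\ge m$ only the point $(0,0)$ remains.

*Proof:* Every scheme is an aided scheme whose decoder ignores $\mathbf Y_E^N$, so Lemma 2 is the converse. For $k\ge m$ nothing more is needed.

For $k<m$, draw a rate $R$ codebook with independent $\mathcal{CN}(0,\rho\mathbf I_{m-k})$ symbols $\mathbf U$ and send $\mathbf X=\mathbf A\mathbf U$. If the codeword exceeds the energy limit, send zero instead. This has vanishing probability, since $(m-k)\rho<m\rho$.

The eavesdropper receives only $\mathbf Z_E$, so secrecy never fails. The destination receives $\mathbf G\mathbf U+\mathbf Z_D$. Choose for each $N$ a codebook whose error probability is at most the average over codebooks. Fact 1, dominated convergence and (5) give

$$P_e\le P\big(\Psi_\rho(\mathbf G)\le R\big)\doteq\rho^{-d_{m-k,n}(r)}.$$

∎

This is [9, Theorem 2]. The index $l$ is listed there up to $m-k$, but the curve ends when it reaches zero at $\min\{m-k,n\}$, as in the restatement in [10].

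### B. Outage of the Secrecy Capacity

In [9] the tradeoff with CSIT is computed as the exponent of $P(C_s<R)$. Here $C_s$ is the maximum of $I(\mathbf X;\mathbf Y_D)-I(\mathbf X;\mathbf Y_E)$ over Gaussian inputs of power at most $m\rho$. This form of the result follows as well. The derivation of (8), with $N=1$ and $W=\mathbf X$, bounds $C_s$ from above, and the covariance $\rho\mathbf A\mathbf A^\dagger$ bounds it from below:

$$\Psi_\rho(\mathbf G)\le C_s\le\Psi_{m\rho}(\mathbf G)+\Psi_1(\mathbf T). \tag{13}$$

Hence $P(\mathcal O)\le P(C_s<R)\le P(\Psi_\rho(\mathbf G)\le R)$, and both ends have exponent $d_{m-k,n}(r)$.

Inequality (13) holds at every SNR. The channels that cause outage change with $\rho$, so an expansion at a fixed channel, as used in [9, (13)–(16)], calls for an additional uniformity argument. No such argument is needed here.

## V. CONCLUSION

Both secret DMT curves follow from the decomposition (7) and the inequality (8). Beyond what the eavesdropper observes, the destination can learn no more than an $(m-k)\times n$ link carries, up to an independent term that does not grow with SNR. Without CSIT, $k$ of the destination's antennas are statistically an eavesdropper, and the same bound applies to the remaining $n-k$. Zero-forcing and isotropic Gaussian codebooks meet these bounds, so each is DMT optimal among all codes in its setting.

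## APPENDIX I
## RANDOM CODING BOUND, NO CSIT

We prove Lemma 1 by Wyner's argument [1]. Draw a codebook $\mathcal C$ with independent $\mathcal{CN}(0,\sigma\mathbf I_m)$ symbols. Its words are indexed by the message $W$ and an independent uniform dummy index $J$ with $\lceil e^{NR_d}\rceil$ values. The source sends word $(W,J)$, or zero if that word exceeds the energy limit. Since $\sigma<\rho$, this replacement has vanishing probability, so Fact 1 still applies. Averaged over $\mathcal C$, each transmitted symbol satisfies $E[\mathbf X\mathbf X^\dagger]\preceq\sigma\mathbf I$.

Let $\mathcal S$ be the set of realizations at which $\mathbf H_E\ne\mathbf 0$ and neither event in (6) occurs. Fix one of them. By Fact 1 the destination's average error probability tends to zero.

Given $\epsilon>0$, choose $t>1$ with $\Psi_\sigma(t\mathbf H_E)=R_d+\epsilon$, and put $\tilde{\mathbf Y}=t\mathbf H_E\mathbf X+\mathbf Z_E$. The output $\mathbf Y_E$ can be simulated from $\tilde{\mathbf Y}$ by scaling and adding noise. By Fact 1, $J$ can be decoded from $\tilde{\mathbf Y}^N$ when $W$ is known. Data processing, the Gaussian maximum entropy bound and Fano's inequality now give

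$$
\begin{aligned}
I(W;\mathbf Y_E^N|\mathcal C)&\le I(W,J;\tilde{\mathbf Y}^N|\mathcal C)-I(J;\tilde{\mathbf Y}^N|W,\mathcal C)\\
&\le N(R_d+\epsilon)-NR_d+o(N).
\end{aligned}
$$

For a given codebook and realization, let $f_N$ be the decoding error probability plus $I(W;\mathbf Y_E^N)/N$. It is uniformly bounded. Since $\epsilon$ was arbitrary, its average over codebooks tends to zero at each point of $\mathcal S$. By dominated convergence and Fubini's theorem, there are fixed codebooks for which $E[f_N\mathbf 1_{\mathcal S}]\to0$. Along a subsequence of block lengths, $f_N\to0$ almost everywhere on $\mathcal S$. This subsequence is a scheme with $P_e\le P(\mathcal S^c)$, which proves (6). ∎
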